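\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bfN{\mathbf{N}}
\def\bfM{\mathbf{M}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calT{\mathcal{T}}
\def\calA{\mathcal{A}}
\def\Gr{\mathsf{Gr}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\bbV{\mathbb{V}}
\def\bbW{\mathbb{W}}
\def\CC{\mathbb{C}}
\def\sfH{\mathsf{H}}
\def\pt{\mathsf{pt}}
\def\hh{\tfrac{\hbar}{2}}
\def\Eu{\operatorname{Eu}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\GL{\operatorname{GL}}
\def\Sym{\operatorname{Sym}}
\def\Diff{\operatorname{\mathsf{Diff}}}
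\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Orthosymplectic Coulomb branches via residues]{Shifted Twisted Yangians and Orthosymplectic Coulomb Branches via Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Su and Xiong constructed a homomorphism from a shifted twisted Yangian of split ADE type to the quantized Coulomb branch algebra of an orthosymplectic quiver. We give a short proof of their theorem. The generators are written as sums of residues, and one identity at a single vertex yields both the quadratic relation at that vertex and all the cubic Serre relations. The quasi-minuscule monopole operators are identified by applying them to the constant function $1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantized Coulomb branch algebra of Braverman, Finkelberg and Nakajima \cite{BFN18} embeds into an algebra of difference operators. For a quiver gauge theory, the simplest monopole classes become the operators of Gerasimov, Kharchev, Lebedev and Oblezin (GKLO) \cite{GKLO05}, and one obtains a homomorphism from a shifted Yangian \cite{BFN19}.

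For an orthosymplectic quiver the matter representation $\bfM$ of the gauge group $G$ is in general not of cotangent type. The commutative Coulomb branch is then defined in \cite{BDFRT}. Shen, Su and Xiong \cite{SSX26} defined a quantization $\mathscr{A}^F_\hbar(G,\bfM)$ by intersecting two localized algebras of cotangent type. Their main theorem \cite[Theorem~5.6]{SSX26} provides a homomorphism
\[
\Psi:{}^{\iota}\mathbf{Y}_{\mu}(\mathfrak{g})\otimes H_F^*(\pt)\longrightarrow
\mathscr{A}^F_{\hbar}(G,\bfM)\otimes_{\CC[\hbar]}\CC(\hbar)
\]
from a shifted twisted Yangian of split type, and expresses the images of the generators through monopole classes. We give a shorter proof of this theorem, restated below as Theorem~\ref{thm:main}. It takes only definitions from \cite{SSX26}. Its external inputs are the localization embedding of \cite{BFN18} and standard facts on affine Schubert varieties. There are two ingredients.

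\subsection*{Serre relations from a rank one identity}
At each vertex $i$, orthogonal or symplectic, the generators have the form $B_{i,r}=B_i[u^r]$, where
\[
B_i[f]=\sum_{a}f(y_a)\xi_a,\qquad \xi_a=\Big(\Res_{u=y_a}\phi_a(u)\Big)d_a .
\]
Here $\phi_a$ is a rational function and $d_a$ is a shift operator. The constant term at a symplectic vertex is the summand with $y_a=0$, and it obeys the same commutation rules as the others. Define $\beta_i$ by $\beta_i(f(u)g(v))=B_i[f]B_i[g]$. Proposition~\ref{prop:rankone} states that
\begin{equation}\label{eq:intro}
\beta_i\big((u-v-\hbar)P(u,v)\big)=-\hbar\,[u^{-1}]\,uP(u,-u)H_i(u)
\end{equation}
for suitable symmetric rational functions $P$, where $H_i(u)$ is the Cartan series. For polynomial $P$ this is the quadratic relation at $i$. Our main observation is that the cubic Serre relations are the same identity, with $P$ divided by $(u-q)(v-q)$ for a point $q$ attached to the adjacent vertex. All of them follow at once, without expanding any triple product of the $\xi_a$. This replaces both the reduction to a special Serre relation in \cite[Lemma~5.3]{SSX26} and the computations of \cite[Section~6]{SSX26}.

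\subsection*{Monopole operators}
A quasi-minuscule monopole operator is determined by its restriction to the open orbit, apart from its constant term. Its value on the function $1$ is an integral over a projective variety, hence a polynomial. The value $B_{i,r}(1)$ is a sum of all the residues of a rational function, hence also a polynomial. This identifies the two operators up to a polynomial, with no analysis of the exceptional fiber of a resolution. In the second algebra of the intersection, each $\xi_a$ is a scalar multiple of the class attached to a central cocharacter. So the twisted Weyl group action and the invariance criterion \cite[Theorem~3.6]{SSX26} are not needed either.

\subsection*{Related work}
GKLO-type representations of shifted twisted Yangians were found by Lu, Wang and Weekes \cite{LWW25a,LWW25b} and by Bartlett, Prze\'zdziecki and Tappeiner \cite{BPT25}. The verification in \cite{SSX26} follows their method. For shifted $\imath$quantum loop algebras, Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} obtain such representations by pulling back ordinary GKLO representations. This rests on a coaction, whose relations they check directly. A $K$-theoretic analogue of \cite{SSX26} in cotangent type is given in \cite{SSWX26}.

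Evaluating rational functions at the poles of GKLO operators belongs to the shuffle approach; see Tsymbaliuk \cite{Tsy22}. The elementary identity \eqref{eq:g} is a form of the one behind the ordinary Serre relation in shuffle algebras, cf.\ \cite{Enr00}. What we add is its combination with \eqref{eq:intro}, which produces the inhomogeneous term of the twisted relation. Lemma~\ref{lem:mono} is not new. Its first part is the localization computation of \cite{BFN18,BFN19}. Its second part is a special case of the action of a Coulomb branch algebra on polynomials, on which Klyuev \cite{Kly26} bases a residue description of the whole algebra. In physics, polynomiality was used to determine such lower terms in \cite{DFPY18}.

\subsection*{Organization of the paper}
Section~\ref{sec:cot} recalls Coulomb branches of cotangent type. Section~\ref{sec:osp} introduces the operators attached to an orthosymplectic quiver and places them in the quantized Coulomb branch. Section~\ref{sec:yangian} states the main theorem, and Section~\ref{sec:veri} checks the relations.

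\section{Coulomb branches of cotangent type}\label{sec:cot}

\subsection{Definition}
Let $L$ and $F$ be connected reductive groups, let $T\subset L$ be a maximal torus with Weyl group $W_L$, and let $\bfN$ be a representation of $L\times F$. Put $\calO=\CC[[z]]$. Over the affine Grassmannian $\Gr_L$ we have
\[
\calT=\{(gL_\calO,x):x\in g\bfN_\calO\}\ \supset\ \calR=\{(gL_\calO,x):x\in g\bfN_\calO\cap\bfN_\calO\}.
\]
We write $\calR_\lambda$ and $\calR_{\leq\lambda}$ for the parts of $\calR$ over the orbit $\Gr_\lambda$ and over its closure. The group $\CC^\times_\hbar$ acts on $z$ with weight $1$ and on $\bfN$ with weight $\frac12$. The quantized Coulomb branch algebra \cite{BFN18} is the convolution algebra
\[
\calA^F_\hbar(L,\bfN)=H_*^{(L_\calO\times F_\calO)\rtimes\CC^\times_\hbar}(\calR).
\]
It contains $\sfH_L:=H^*_{L\times F\times\CC^\times_\hbar}(\pt)$.

Let $\Bbbk$ be the fraction field of $\sfH_T$, and let $\Diff_\hbar(T)=\Bbbk\rtimes X_*(T)$. It has a $\Bbbk$-basis $\{d_\nu\}$ and acts on $\Bbbk$, with $d_\nu(\chi)=\chi+\langle\nu,\chi\rangle\hbar$ for characters $\chi$ of $T$. The elements $d_\nu$ fix $\hbar$ and $H_F^*(\pt)$.

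For $X\in\calA^F_\hbar(L,\bfN)$, let $\mathbf{z}^*X$ be the class on $\Gr_L$ obtained by pushing $X$ forward to $\calT$ and pulling it back to the zero section. The localization theorem gives a unique expansion $\mathbf{z}^*X=\sum_\nu \gamma_\nu[z^\nu]$ in classes of $T$-fixed points, with $\gamma_\nu\in\Bbbk$. The map
\begin{equation}\label{eq:embed}
\calA^F_\hbar(L,\bfN)\longrightarrow\Diff_\hbar(T),\qquad X\longmapsto\sum_\nu \gamma_\nu d_\nu,
\end{equation}
is an injective algebra homomorphism \cite[Lemmas~5.9--5.11 and Remark~5.23]{BFN18}. It is usually written $\mathbf{z}^*\circ(\iota_*)^{-1}$, with localization performed first. The order does not matter, because the bundle $\calT$ for $T$ is the restriction of the one for $L$. We identify $X$ with its image.

\subsection{Monopole operators}
The fixed points of $\Gr_\lambda$ are the $z^\nu$ with $\nu\in W_L\lambda$. The relevant Euler classes are
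\begin{align}
\Eu(T_\nu\Gr_\lambda)&=\prod_{\alpha}\ \prod_{0\leq n<\langle\nu,\alpha\rangle}(\alpha+n\hbar),\label{eq:tangent}\\
E_{\bfN}(\nu):=\Eu\big(z^\nu\bfN_\calO/(z^\nu\bfN_\calO\cap\bfN_\calO)\big)&=\prod_{\chi}\ \prod_{\langle\nu,\chi\rangle\leq n<0}\big(\chi+n\hbar+\hh\big),\label{eq:matter}
\end{align}
where $\alpha$ runs over the roots of $L$, and $\chi$ over the weights of $L\times F$ in $\bfN$, with multiplicity.

\begin{lemma}\label{lem:mono}
Let $X$ be an equivariant class on $\calR_{\leq\lambda}$ whose restriction to $\calR_\lambda$ is $f\cap[\calR_\lambda]$, for an equivariant cohomology class $f$ on $\Gr_\lambda$. Then $X=\sum_{z^\nu\in\overline{\Gr_\lambda}}\gamma_\nu d_\nu$, and
\begin{enumerate}
\item $\gamma_\nu=f|_{z^\nu}\,E_\bfN(\nu)/\Eu(T_\nu\Gr_\lambda)$ for $\nu\in W_L\lambda$;
\item $X(1)=\sum_\nu \gamma_\nu$ belongs to $\sfH_L$.
\end{enumerate}
\end{lemma}

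\begin{proof}
The class $\mathbf{z}^*X$ lives on the projective variety $\overline{\Gr_\lambda}$. Over the smooth open subset $\Gr_\lambda$, the space $\calR_\lambda$ is a subbundle of $\calT$ of finite corank. Hence $\mathbf{z}^*X$ restricts there to $f\Eu(\calT/\calR_\lambda)\cap[\Gr_\lambda]$. Pulling back to $z^\nu$ gives (1). Pushing $\mathbf{z}^*X$ forward to a point gives (2).
\end{proof}

If $\lambda$ is minuscule or central, then $\Gr_\lambda$ is closed, and (1) describes $X=f\cap[\calR_\lambda]$ completely.

\subsection{Quasi-minuscule monopole operators}\label{sec:quasi}
Let $\lambda$ be the coroot of the highest root of a simple factor of $L$. Then $\overline{\Gr_\lambda}=\Gr_\lambda\sqcup\{z^0\}$, and $\Gr_\lambda$ is a line bundle over a partial flag variety $L/P_\lambda$. The projective completion of this line bundle is a resolution $p$ of $\overline{\Gr_\lambda}$, and $p$ is an isomorphism over $\Gr_\lambda$ \cite{NP01}.

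Let $\tilde\calR_{\leq\lambda}$ be the closure of $\calR_\lambda$ in $p^*\calT$. (In \cite{SSX26} it is defined as the subbundle of $p^*\calT$ extending $\calR_\lambda$. Such a subbundle is necessarily the closure.) Since $\calR$ is closed in $\calT$, we get a proper map $\tilde p:\tilde\calR_{\leq\lambda}\to\calR_{\leq\lambda}$ that is an isomorphism over $\Gr_\lambda$. As usual, fundamental classes are taken modulo $z^m\calT$ with $m\gg0$. For any equivariant class $f$ on $L/P_\lambda$, Lemma~\ref{lem:mono} therefore applies to $X=\tilde p_*(f\cap[\tilde\calR_{\leq\lambda}])$. In particular $X\in\sum_{\nu\in W_L\lambda}\gamma_\nu(d_\nu-1)+\sfH_L$, which recovers \cite[Theorem~2.4]{SSX26}.

\section{Quantized Coulomb branch for orthosymplectic quivers}\label{sec:osp}

\subsection{Orthosymplectic quivers}
We follow the conventions of \cite[Section~4]{SSX26}. Let $Q$ be a finite simple graph with Cartan matrix $(c_{ij})$, and write $i-j$ for adjacency. Each vertex has a sign $\epsilon_i=\pm$, and adjacent vertices have opposite signs. At an \emph{orthogonal} vertex ($\epsilon_i=+$) fix an orthogonal space $\bbV_i$ and a symplectic space $\bbW_i$. At a \emph{symplectic} vertex ($\epsilon_i=-$) the types are exchanged. Choose maximal isotropic subspaces $V_i\subset\bbV_i$ and $W_i\subset\bbW_i$. The dimensions of $\bbV_i,\bbW_i,V_i,W_i$ are $\vv_i,\ww_i,v_i,w_i$. Put
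\[
G=\prod_{\epsilon_i=+}\SO(\bbV_i)\times\prod_{\epsilon_i=-}\Sp(\bbV_i),\qquad F=\prod_i\GL(W_i),\qquad
\bfM=\bigoplus_{i-j}\bbV_i\otimes\bbV_j\oplus\bigoplus_i\bbV_i\otimes\bbW_i .
\]
Let $T=\prod_iT_i$, where $T_i$ is a maximal torus of $\GL(V_i)$, with weights $x_{i,1},\dots,x_{i,v_i}$ on $V_i$.

We assume the anomaly cancellation condition: at each symplectic vertex $i$, the number
\[
n_i=\tfrac12\Big(\ww_i+\sum_{j-i}\vv_j\Big)
\]
is an integer. The zero weight space of $\bbW_i\oplus\bigoplus_{j-i}\bbV_j$ is then even dimensional. We choose a Lagrangian $\Upsilon_i$ in it and put $U_i=W_i\oplus\bigoplus_{j-i}V_j\oplus\Upsilon_i$, so that $\dim U_i=n_i$. Note that
\begin{equation}\label{eq:even}
\Upsilon_i=0\quad\Longrightarrow\quad \vv_j\text{ is even for all }j-i.
\end{equation}

\subsection{The Coulomb branch algebra}
The representation $\bfM$ has the two Lagrangians
\[
\bfN_+=\bigoplus_{\epsilon_i=-}V_i\otimes(U_i\oplus U_i^*)\oplus\bigoplus_{\epsilon_i=+}W_i\otimes\bbV_i,\qquad
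\bfN_-=\bigoplus_{\epsilon_i=-}\bbV_i\otimes U_i\oplus\bigoplus_{\epsilon_i=+}W_i\otimes\bbV_i .
\]
Let $G_\pm$ be obtained from $G$ by replacing the factor at every vertex of sign $\mp$ by $\GL(V_i)$. Let $L_\pm\subset G_\pm$ be obtained by replacing it by $T_i$. Then $\bfN_\pm$ is a representation of $G_\pm\times F$. The change of Lagrangian \cite[Section~6(viii)]{BFN18} is the left $\Bbbk$-linear automorphism $\sigma$ of $\Diff_\hbar(T)$ given by
\begin{equation}\label{eq:sigma}
\sigma\big(E_{\bfN_+}(\nu)d_\nu\big)=(-1)^{s(\nu)}E_{\bfN_-}(\nu)d_\nu,\qquad s(\nu)=\sum_\chi\max(\langle\nu,\chi\rangle,0),
\end{equation}
where $\chi$ runs over the weights of $\bigoplus_{\epsilon_i=-}V_i\otimes U_i^*$, with multiplicity. Set
\[
\calA_-=\calA^F_\hbar(L_-,\bfN_-),\qquad \calA_+=\sigma\big(\calA^F_\hbar(L_+,\bfN_+)\big).
\]

\begin{definition}[{\cite[Definition~3.2]{SSX26}}]\label{def:A}
Let $\calA_\pm^{\rm loc}\subset\Diff_\hbar(T)$ be the subalgebra generated by $\calA_\pm$ and the rational functions of $\hbar$ and of the $x_{i,r}$ with $\epsilon_i=\mp$. The quantized Coulomb branch algebra is
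\[
\mathscr{A}^F_\hbar(G,\bfM)=\calA_+^{\rm loc}\cap\calA_-^{\rm loc}.
\]
\end{definition}

\begin{remark}
The notation of \cite{SSX26} suppresses $\hbar$ in these fields of rational functions. It has to be included, since the operators below can have poles along $2x_{i,r}+\hbar=0$. Our proof inverts only the elements $\alpha+m\hbar$ with $\alpha$ a root of $G$ and $m\in\mathbb{Z}$. So the results also hold for this smaller localization.
\end{remark}

\subsection{Operators}
For each space $U$ among $V_i,W_i,\bbV_i,\bbW_i,U_i$, write $U(u)=\prod_\chi(u-\chi)$, the product being over the weights of $U$. For a rational function of $u$, the symbol $[u^{-1}]$ denotes the coefficient of $u^{-1}$ in its expansion at infinity. This is the sum of its residues at all finite points.

Let $S_i$ consist of the indices $(i,\pm r)$ with $1\leq r\leq v_i$, together with $(i,0)$ if $i$ is symplectic and $\Upsilon_i=0$. For $a=(i,r)$ put $\bar a=(i,-r)$. We write $a>0$, $a<0$ or $a=0$ according to the sign of $r$. For $a=(i,\pm r)\neq0$, let $\lambda_a$ be $\pm$ the $r$-th coordinate cocharacter of $T_i$, and put
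\[
x_a=\pm x_{i,r},\qquad y_a=-x_a-\hh,\qquad d_a=d_{\lambda_a}.
\]
For $a=0$ put $y_a=0$ and $d_a=1$. Then $d_a$ fixes $y_b$ for $b\notin\{a,\bar a\}$, and
\begin{equation}\label{eq:shift}
d_a(y_a)=y_a-\hbar\quad(a\neq0),\qquad\qquad d_a(y_{\bar a})=-y_a\quad(\text{all }a).
\end{equation}

For $a\in S_i$ define $\kappa_i$ and $N_a$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
 & \kappa_i(u) & N_a(u)\\ \hline
\epsilon_i=- & u^{-1} & U_i(u)\\
\epsilon_i=+,\ a>0 & 2u+\hbar & W_i(u)\\
\epsilon_i=+,\ a<0 & 2u+\hbar & W_i(u)\prod_{j-i}(-1)^{v_j}\bbV_j(u)
\end{array}
\]
Put
\[
\phi_a(u)=-\frac{\kappa_i(u)N_a(-u)}{\bbV_i(-u-\hh)},\qquad \gamma_a=\Res_{u=y_a}\phi_a(u),\qquad \xi_a=\gamma_ad_a .
\]
The poles of $\phi_a$ are simple and lie among the $y_b$ with $b\in S_i$. Indeed, if $\vv_i$ is odd then $\kappa_i$ cancels the pole at $-\hh$, and if $\Upsilon_i\neq0$ then $U_i(-u)$ cancels the pole at $0$. Explicitly,
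\begin{equation}\label{eq:xi}
\xi_a=\frac{\kappa_i(y_a)}{\bbV_i'(x_a)}\,N_a(-y_a)\,d_a\quad(a\neq0),\qquad\qquad \xi_{(i,0)}=-\frac{U_i(0)}{\bbV_i(\hh)}.
\end{equation}

\begin{definition}
For $r\geq0$ put $B_{i,r}=\sum_{a\in S_i}y_a^r\,\xi_a$. Define $H_i(u)=\sum_{r\in\mathbb{Z}}H_{i,r}u^{-r-1}$ by
\begin{equation}\label{eq:H}
H_i(u)=\frac{\bbW_i(u)\prod_{j-i}\bbV_j(u)}{\bbV_i(u-\hh)\bbV_i(u+\hh)}\times
\begin{cases}(-1)^{\vv_i+w_i+\sum_{j-i}v_j}(4u^2-\hbar^2),&\epsilon_i=+,\\
(-1)^{n_i}u^{-2},&\epsilon_i=-.\end{cases}
\end{equation}
\end{definition}

By \eqref{eq:xi} and $\bbV_i'(-x)=(-1)^{\vv_i-1}\bbV_i'(x)$, the series $B_i(u)=\sum_rB_{i,r}u^{-r-1}$ and $H_i(u)$ are those of \cite[Proposition~4.6 and Definition~4.7]{SSX26}. The function $H_i$ is even. Since $W_i(u)W_i(-u)=(-1)^{w_i}\bbW_i(u)$ at an orthogonal vertex and $U_i(u)U_i(-u)=(-1)^{n_i}\bbW_i(u)\prod_{j-i}\bbV_j(u)$ at a symplectic one, we have
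\begin{equation}\label{eq:factor}
H_i(u)=-\phi_a(u)\phi_{\bar a}(-u)\qquad(a\in S_i).
\end{equation}

\begin{lemma}\label{lem:poles}
The finite poles of $uH_i(u)$ are simple and lie in $\Pi_i=\{\pm y_a:a\in S_i\}$. The same is true of $uH_i(u)/\big(u^2-(y_b+\hh)^2\big)$ whenever $j-i$ and $b\in S_j$.
\end{lemma}

\begin{proof}
We have $\bbV_i(u-\hh)\bbV_i(u+\hh)=\prod_{a\neq0}(u^2-y_a^2)$, with an extra factor $u^2-\frac{\hbar^2}{4}$ if $\vv_i$ is odd. The extra factor cancels against $4u^2-\hbar^2$. If $i$ is symplectic and $\Upsilon_i\neq0$, then $u^2$ divides $\bbW_i(u)\prod_{j-i}\bbV_j(u)$. This proves the first claim.

For $b\neq0$, the polynomial $u^2-(y_b+\hh)^2=u^2-x_b^2$ divides $\bbV_j(u)$. For $b=0$ it equals $u^2-\frac{\hbar^2}{4}$. In that case $i$ is orthogonal and $\vv_i$ is even by \eqref{eq:even}, so the factor $4u^2-\hbar^2$ is still present in the numerator.
\end{proof}

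\subsection{Monopole operators}
Fix a vertex $i$, and let $L$ be either $L_{\epsilon_i}$ or $G_{\epsilon_i}$. The cocharacter $\lambda=\lambda_{(i,1)}$ is minuscule if $i$ is orthogonal, and is as in Section~\ref{sec:quasi} if $i$ is symplectic. The fixed points of $\Gr_\lambda$ are the $z^{\lambda_a}$ with $0\neq a\in S_i$. For $\SO(2)$ we follow \cite{SSX26} and let $\Gr_\lambda$ consist of both points $z^{\pm\lambda}$. For $v_i=0$ we take it to be empty. The tautological class $c_1(\mathcal{L}_i)$ on $L/P_\lambda$ restricts to $x_a$ at the fixed point indexed by $a$. Define $X_{i,r}\in\calA^F_\hbar(L,\bfN_{\epsilon_i})$ by
\begin{equation}\label{eq:X}
X_{i,r}=\begin{cases}(-c_1(\mathcal{L}_i)-\hh)^r\cap[\calR_\lambda],&\epsilon_i=+,\\[2pt]
\tilde p_*\big((-c_1(\mathcal{L}_i)-\hh)^r\cap[\tilde\calR_{\leq\lambda}]\big),&\epsilon_i=-.\end{cases}
\end{equation}

\begin{prop}\label{prop:geom}
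For either choice of $L$, the following hold.
\begin{enumerate}
\item If $i$ is orthogonal, then $B_{i,r}=(-1)^{1+w_i}\sigma(X_{i,r})$.
\item If $i$ is symplectic, then $B_{i,r}\in2(-1)^{1+n_i}X_{i,r}+\sfH_L$.
\end{enumerate}
Moreover, all $B_{i,r}$ and $H_{i,r}$ belong to $\mathscr{A}^F_\hbar(G,\bfM)$.
\end{prop}

\begin{proof}
Let $0\neq a\in S_i$. By \eqref{eq:matter}, $E_{\bfN_-}(\lambda_a)$ is the product of $\chi'+y_a$ over the weights of $\bfN_-$ of the form $\chi'-x_a$, where $\langle\lambda_a,\chi'\rangle=0$. If $i$ is symplectic, then $\chi'$ runs over the weights of $U_i$. If $i$ is orthogonal, it runs over the weights of $W_i$ and, for $a<0$, also over those of the $\bbV_j$ with $j-i$. At an orthogonal vertex, $s(\lambda_a)$ is $0$ for $a>0$ and $\sum_{j-i}v_j$ for $a<0$. Together with \eqref{eq:tangent} and \eqref{eq:sigma}, this gives
\begin{equation}\label{eq:euler}
\begin{aligned}
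\epsilon_i=+:&\quad \sigma\big(E_{\bfN_+}(\lambda_a)d_a\big)=(-1)^{w_i}N_a(-y_a)d_a,&\ \Eu(T_{\lambda_a}\Gr_\lambda)&=\bbV_i'(x_a)/(2x_a),\\
\epsilon_i=-:&\quad E_{\bfN_-}(\lambda_a)d_a=(-1)^{n_i}N_a(-y_a)d_a,&\ \Eu(T_{\lambda_a}\Gr_\lambda)&=(2x_a+\hbar)\bbV_i'(x_a).
\end{aligned}
\end{equation}
In the first case $\kappa_i(y_a)=-2x_a$, and in the second $\kappa_i(y_a)=-2/(2x_a+\hbar)$. Comparing Lemma~\ref{lem:mono}(1) with \eqref{eq:xi} now proves (1).

The same comparison shows that, at a symplectic vertex, $Y=B_{i,r}-2(-1)^{1+n_i}X_{i,r}$ contains no $d_\nu$ with $\nu\neq0$. Thus $Y=Y(1)$. We have $X_{i,r}(1)\in\sfH_L$ by Lemma~\ref{lem:mono}(2). Since $\phi_a$ is independent of $a$,
\[
B_{i,r}(1)=\sum_{a\in S_i}\Res_{u=y_a}u^r\phi_a(u)=-[u^{-1}]\frac{u^{r-1}U_i(-u)}{\bbV_i(u+\hh)}\in\sfH_L .
\]
This proves (2).

Taking $L=L_{\epsilon_i}$, we obtain $B_{i,r}\in\calA_{\epsilon_i}$. It remains to see that $B_{i,r}\in\calA^{\rm loc}_{-\epsilon_i}$, and this holds term by term. For $a\neq0$ the cocharacter $\lambda_a$ is central in $L_{-\epsilon_i}$. By Lemma~\ref{lem:mono}, \eqref{eq:sigma} and \eqref{eq:euler}, the class $[\calR_{\lambda_a}]$ gives the element $\pm N_a(-y_a)d_a$ of $\calA_{-\epsilon_i}$. The remaining factor $y_a^r\kappa_i(y_a)/\bbV_i'(x_a)$ depends only on $\hbar$ and $x_{i,1},\dots,x_{i,v_i}$. For $a=0$, the numerator $U_i(0)=W_i(0)\prod_{j-i}V_j(0)$ in \eqref{eq:xi} lies in $\sfH_{L_+}$, because by \eqref{eq:even} each $V_j(0)$ is a Pfaffian up to sign. The denominator again depends only on $\hbar$ and $x_{i,1},\dots,x_{i,v_i}$.

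Finally, \eqref{eq:H} shows that $H_{i,r}\in\sfH_G\subset\calA_+\cap\calA_-$.
\end{proof}

\section{The shifted twisted Yangian}\label{sec:yangian}

Let $Q$ be the Dynkin diagram of a simple Lie algebra $\mathfrak{g}$ of type ADE, with fundamental coweights $\Lambda_i$. Put $\mu=\sum_i(\ww_i\Lambda_i-\vv_i\alpha_i^\vee+2\epsilon_i\Lambda_i)$, so that
\begin{equation}\label{eq:mu}
\langle\mu,\alpha_i\rangle=\ww_i+\sum_{j-i}\vv_j-2\vv_i+2\epsilon_i=\deg H_i(u).
\end{equation}
We write $\{x,y\}=xy+yx$, and $\Sym_{k,l}$ for the sum over the two orderings of $k,l$. The following algebra is due to Lu, Wang and Weekes \cite{LWW25a,LWW25b}. We use the normalization of \cite[Definition~5.1]{SSX26}.

\begin{definition}
The shifted twisted Yangian ${}^{\iota}\mathbf{Y}_{\mu}(\mathfrak{g})$ is the $\CC(\hbar)$-algebra with generators $h_{i,r}$ $(r\in\mathbb{Z})$ and $b_{i,s}$ $(s\geq0)$ and relations
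\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad h_{i,r}=0\ \text{ if $r$ is even or }r<-\langle\mu,\alpha_i\rangle-1,\label{R1}\\
[h_{i,r+2},b_{j,s}]-[h_{i,r},b_{j,s+2}]=c_{ij}\hbar\{h_{i,r},b_{j,s+1}\}+\tfrac14c_{ij}^2\hbar^2[h_{i,r},b_{j,s}],\label{R2}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\tfrac12c_{ij}\hbar\{b_{i,r},b_{j,s}\}-2\delta_{ij}(-1)^rh_{i,r+s+1},\label{R3}\\
[b_{i,r},b_{j,s}]=0\qquad(c_{ij}=0),\label{R4}\\
\Sym_{k,l}\big[b_{i,k},[b_{i,l},b_{j,r}]\big]=(-1)^k[h_{i,k+l+1},b_{j,r-1}]\qquad(c_{ij}=-1).\label{R5}
\end{gather}
For $r=0$, the right-hand side of \eqref{R5} is interpreted by
\begin{equation}\label{eq:conv}
[h_{i,m},b_{j,-1}]:=\sum_{p\geq0}\big(\hh\big)^{2p}\big([h_{i,m-2p-2},b_{j,1}]-\hbar\{h_{i,m-2p-2},b_{j,0}\}\big).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorems~5.4 and~5.6]{SSX26}}]\label{thm:main}
The assignment $h_{i,r}\mapsto\hbar^{-1}H_{i,r}$, $b_{i,r}\mapsto\hbar^{-1}B_{i,r}$ defines an $H_F^*(\pt)\otimes\CC(\hbar)$-algebra homomorphism $\Phi:{}^{\iota}\mathbf{Y}_{\mu}(\mathfrak{g})\otimes H_F^*(\pt)\to\Diff_\hbar(T)$. It factors through a unique homomorphism
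\[
\Psi:{}^{\iota}\mathbf{Y}_{\mu}(\mathfrak{g})\otimes H_F^*(\pt)\longrightarrow\mathscr{A}^F_\hbar(G,\bfM)\otimes_{\CC[\hbar]}\CC(\hbar).
\]
In terms of the classes \eqref{eq:X} for $(G_{\epsilon_i},\bfN_{\epsilon_i})$,
\[
\Psi(b_{i,r})=\begin{cases}(-1)^{1+w_i}\hbar^{-1}\sigma(X_{i,r}),&\epsilon_i=+,\\
2(-1)^{1+n_i}\hbar^{-1}X_{i,r}+\cdots,&\epsilon_i=-,\end{cases}
\]
where $\cdots$ is an element of $\hbar^{-1}H^*_{G_-\times F\times\CC^\times_\hbar}(\pt)$.
\end{theorem}

\begin{proof}
The relations are checked in Section~\ref{sec:veri}, so $\Phi$ exists. By Proposition~\ref{prop:geom}, its image lies in the subalgebra $\mathscr{A}^F_\hbar(G,\bfM)\otimes_{\CC[\hbar]}\CC(\hbar)$ of $\Diff_\hbar(T)$, and the stated formulas hold.
\end{proof}

\begin{remark}
The ADE hypothesis is not used. The theorem holds for every graph $Q$ as in Section~\ref{sec:osp}, with the integers $\langle\mu,\alpha_i\rangle$ defined by \eqref{eq:mu}.
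\end{remark}

\section{Verification of relations}\label{sec:veri}

\subsection{Commutation rules}

\begin{lemma}\label{lem:comm}
Let $a\in S_i$ and $b\in S_j$.
\begin{enumerate}
\item $\big(u^2-(y_b+c_{ij}\hh)^2\big)H_i(u)\xi_b=\big(u^2-(y_b-c_{ij}\hh)^2\big)\xi_bH_i(u)$.
\item $\big(y_a-y_b-c_{ij}\hh\big)\xi_a\xi_b=\big(y_a-y_b+c_{ij}\hh\big)\xi_b\xi_a$ if $b\notin\{a,\bar a\}$.
\item $(2y_a-\hbar)\xi_a\xi_{\bar a}=-\hbar\sum_{p\in\{y_a,-y_a\}}\Res_{u=p}uH_i(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\neq0$, the shift $d_a$ replaces the factor $u^2-x_a^2$ of $\bbV_i(u)$ by $u^2-(x_a+\hbar)^2$. The functions $\kappa_i$ and $N_{a'}$, for $a'\in S_i$, do not involve the $x_{i,r}$. Hence, for $a,a'\in S_i$,
\begin{equation}\label{eq:basic}
\frac{d_a(\bbV_i(u))}{\bbV_i(u)}=\frac{u^2-(y_a-\hh)^2}{u^2-(y_a+\hh)^2},\qquad
\frac{d_a(\phi_{a'}(u))}{\phi_{a'}(u)}=\frac{(u-y_a)(u+y_a+\hbar)}{(u+y_a)(u-y_a+\hbar)}.
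\end{equation}
Both formulas remain true for $a=0$, when all the ratios equal $1$.

(1) If $c_{ij}=0$, then $H_i$ commutes with $\xi_b$. If $c_{ij}=-1$, use \eqref{eq:H} and the first formula of \eqref{eq:basic} at the vertex $j$. If $i=j$, then \eqref{eq:factor} and the second formula give $d_b(H_i)/H_i=(u^2-(y_b+\hbar)^2)/(u^2-(y_b-\hbar)^2)$, as required.

(2) Put $\rho_{ab}=d_a(\gamma_b)/\gamma_b$. Since $\xi_a\xi_b=\rho_{ab}\gamma_a\gamma_bd_ad_b$, we must show that
\begin{equation}\label{eq:ratio}
\frac{\rho_{ab}}{\rho_{ba}}=\frac{y_a-y_b+c_{ij}\hh}{y_a-y_b-c_{ij}\hh}.
\end{equation}
If $c_{ij}=0$, then $\rho_{ab}=\rho_{ba}=1$. If $i=j$, then $\rho_{ab}$ is the value of the second ratio in \eqref{eq:basic} at $u=y_b$, and \eqref{eq:ratio} follows.

If $c_{ij}=-1$, we may assume by symmetry that $i$ is symplectic. Then $\gamma_a$ involves the variables at $j$ only through $V_j(-y_a)$. The coefficient $\gamma_b$ involves the variables at $i$ only for $b<0$, and then through $\bbV_i(-y_b)$. Therefore
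\begin{align*}
b>0:&\qquad\rho_{ab}=1,&\rho_{ba}&=\frac{y_a-y_b+\hh}{y_a-y_b-\hh};\\
b<0:&\qquad\rho_{ab}=\frac{y_b^2-(y_a-\hh)^2}{y_b^2-(y_a+\hh)^2},&\rho_{ba}&=\frac{y_a+y_b-\hh}{y_a+y_b+\hh}.
\end{align*}
In both cases \eqref{eq:ratio} holds.

(3) Let $a\neq0$. The function $\phi_{\bar a}$ is regular at $-y_a$. By \eqref{eq:shift} and \eqref{eq:basic},
\[
d_a(\gamma_{\bar a})=\Res_{u=-y_a}d_a(\phi_{\bar a}(u))=\frac{2\hbar y_a}{2y_a-\hbar}\,\phi_{\bar a}(-y_a).
\]
So \eqref{eq:factor} gives $(2y_a-\hbar)\xi_a\xi_{\bar a}=-2\hbar\Res_{u=y_a}uH_i(u)$. The odd function $uH_i(u)$ has equal residues at $\pm y_a$, which proves the claim. For $a=0$ the sum has one term, and $\Res_{u=0}uH_i(u)=\gamma_a^2$ by \eqref{eq:factor}.
\end{proof}

\subsection{The rank one identity}
Fix $i$. Let $\Bbbk_i\subset\Bbbk$ be the subfield generated by $\hbar$, $H_F^*(\pt)$ and the $x_{j,r}$ with $j\neq i$. It commutes with $\xi_a$ for all $a\in S_i$. Let $\mathcal{F}\subset\Bbbk_i(u)$ be the ring of rational functions regular at $0$. For $a\neq0$, the element $y_a$ is transcendental over $\Bbbk_i$. So we can define
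\[
B_i[f]=\sum_{a\in S_i}f(y_a)\xi_a\qquad(f\in\mathcal{F}),
\]
and $B_{i,r}=B_i[u^r]$. View the elements of $\mathcal{F}\otimes_{\Bbbk_i}\mathcal{F}$ as functions of $u,v$, and let $\beta_i$ be the $\Bbbk_i$-linear map with $\beta_i(f(u)g(v))=B_i[f]B_i[g]$. Thus
\begin{equation}\label{eq:beta}
\beta_i(R)=\sum_{a,b\in S_i}R\big(y_a,d_a(y_b)\big)\,\xi_a\xi_b .
\end{equation}

\begin{prop}\label{prop:rankone}
Let $P\in\mathcal{F}\otimes_{\Bbbk_i}\mathcal{F}$ be symmetric, and assume that all finite poles of $uP(u,-u)H_i(u)$ lie in $\Pi_i$. Then
\[
\beta_i\big((u-v-\hbar)P\big)=-\hbar\,[u^{-1}]\,uP(u,-u)H_i(u).
\]
\end{prop}

\begin{proof}
Expand the left-hand side by \eqref{eq:beta}. For $b\notin\{a,\bar a\}$, the terms indexed by $(a,b)$ and $(b,a)$ cancel, by Lemma~\ref{lem:comm}(2) and the symmetry of $P$. The terms with $b=a\neq0$ vanish, because $y_a-d_a(y_a)-\hbar=0$. For $b=\bar a$ we have $d_a(y_b)=-y_a$. The function $P(u,-u)$ is even and regular on $\Pi_i$, and the poles of $uH_i(u)$ are simple. By Lemma~\ref{lem:comm}(3), the remaining terms therefore add up to
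\[
\sum_{a\in S_i}P(y_a,-y_a)(2y_a-\hbar)\xi_a\xi_{\bar a}=-\hbar\sum_{p\in\Pi_i}\Res_{u=p}uP(u,-u)H_i(u).
\]
By hypothesis, the last sum includes all finite poles.
\end{proof}

We shall use the polynomials $P_{k,l}=u^kv^l+u^lv^k$. An even series $K(u)=\sum_mK_mu^{-m-1}$ has $K_{k+l+1}=0$ unless $k\equiv l\pmod2$, so
\begin{equation}\label{eq:coef}
[u^{-1}]\,uP_{k,l}(u,-u)K(u)=2(-1)^kK_{k+l+1}.
\end{equation}

\subsection{Relations \eqref{R1}--\eqref{R4}}
Relation \eqref{R1} holds because $H_i(u)$ is even, has degree \eqref{eq:mu}, and has coefficients in $\Bbbk$. For \eqref{R2}, multiply Lemma~\ref{lem:comm}(1) on the left by $y_b^s$, sum over $b\in S_j$, and take the coefficient of $u^{-r-1}$.

If $i\neq j$, then $\xi_a$ commutes with $y_b$, and $\xi_b$ with $y_a$, for $a\in S_i$ and $b\in S_j$. Multiplying Lemma~\ref{lem:comm}(2) by $y_a^ry_b^s$ and summing gives \eqref{R3}. For $c_{ij}=0$ that identity says $[\xi_a,\xi_b]=0$, which gives \eqref{R4}.

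If $i=j$, then Lemma~\ref{lem:poles}, Proposition~\ref{prop:rankone} and \eqref{eq:coef} give
\begin{align*}
[B_{i,r+1},B_{i,s}]-[B_{i,r},B_{i,s+1}]-\hbar\{B_{i,r},B_{i,s}\}&=\beta_i\big((u-v-\hbar)P_{r,s}\big)\\
&=-2\hbar(-1)^rH_{i,r+s+1}.
\end{align*}
Dividing by $\hbar^2$, we obtain \eqref{R3}.

\subsection{Serre relation}
Let $c_{ij}=-1$, and fix $b\in S_j$. Put $q=y_b+\hh$, a nonzero element of $\Bbbk_i$, and
\[
g(u)=1+\frac{\hbar}{u-q},\qquad K^b(u)=-\frac{2\hbar H_i(u)}{u^2-q^2}.
\]
Lemma~\ref{lem:comm}(2) says that $\xi_b\xi_a=g(y_a)\xi_a\xi_b$ for $a\in S_i$. Hence $\xi_bB_i[f]=B_i[fg]\xi_b$ for $f\in\CC[u]$. Moving $\xi_b$ to the right, we find
\begin{align*}
\Sym_{k,l}\big[B_{i,k},[B_{i,l},\xi_b]\big]&=\Sym_{k,l}\big(B_{i,k}B_{i,l}\xi_b-2B_{i,k}\xi_bB_{i,l}+\xi_bB_{i,k}B_{i,l}\big)\\
&=\beta_i\Big(\big(1-2g(v)+g(u)g(v)\big)P_{k,l}\Big)\,\xi_b .
\end{align*}
Now
\begin{equation}\label{eq:g}
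1-2g(v)+g(u)g(v)=-\hbar\,\frac{u-v-\hbar}{(u-q)(v-q)}.
\end{equation}
By Lemma~\ref{lem:poles}, Proposition~\ref{prop:rankone} applies to $P=P_{k,l}/((u-q)(v-q))$. With \eqref{eq:coef} it yields
\begin{equation}\label{eq:serre}
\Sym_{k,l}\big[B_{i,k},[B_{i,l},\xi_b]\big]=\hbar^2\,[u^{-1}]\frac{uP_{k,l}(u,-u)H_i(u)}{q^2-u^2}\,\xi_b=\hbar(-1)^kK^b_{k+l+1}\,\xi_b .
\end{equation}

On the other hand, Lemma~\ref{lem:comm}(1) gives $[H_i(u),\xi_b]=y_bK^b(u)\xi_b$, and consequently
\[
[H_i(u),y_b\xi_b]-\hbar\{H_i(u),\xi_b\}=\big(y_b^2+\hbar y_b+u^2-q^2\big)K^b(u)\xi_b=\big(u^2-\tfrac{\hbar^2}{4}\big)K^b(u)\xi_b .
\]
In terms of generating series, the convention \eqref{eq:conv} is the division of the left-hand side by $u^2-\frac{\hbar^2}{4}$. So for all $r\geq0$, including $r=0$,
\[
[H_{i,m},B_{j,r-1}]=\sum_{b\in S_j}y_b^rK^b_m\,\xi_b .
\]
Multiply \eqref{eq:serre} on the left by $y_b^r$, which commutes with $B_{i,k}$ and $B_{i,l}$, and sum over $b\in S_j$. The result is
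\[
\Sym_{k,l}\big[B_{i,k},[B_{i,l},B_{j,r}]\big]=\hbar(-1)^k[H_{i,k+l+1},B_{j,r-1}].
\]
Dividing by $\hbar^3$ gives \eqref{R5} for all $k,l,r\geq0$. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
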